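\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Transition counts of non-cyclic Gray codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A panel with $n$ switches is to be taken through each of its $2^n$ settings exactly once, one flip at a time. Every switch comes with a quota, the exact number of times it has to be flipped. Any $k$ of the switches must together be flipped at least $2^k-1$ times, and the quotas must add up to $2^n-1$. Is anything else needed?

We prove that these conditions suffice for every $n$. Consequently, every spanning tree of the hypercube can be replaced by a Hamilton path with the same number of edges in each direction. The case in which the last setting is one flip away from the first is a problem of Knuth that was solved by Perezhogin. We settle all the other cases, and our argument also gives a short proof of his theorem.
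\end{abstract}

\maketitle

\section{Introduction}

The hypercube $Q_n$ has vertex set $\Z_2^n$ and is a union of $n$ perfect matchings. The $i$-th of them consists of the edges $\{v,v+e_i\}$, which are said to have \emph{direction} $i$. The \emph{spectrum} of a subgraph is the vector whose $i$-th entry counts its edges of direction $i$. Hamilton paths of $Q_n$ are also known as Gray codes, and their spectra as transition counts.

\begin{question}\label{q:main}
Which vectors $(a_1,\ldots,a_n)$ are spectra of Hamilton paths of $Q_n$?
\end{question}

Question~\ref{q:main} is a hypercube counterpart of the Buratti--Horak--Rosa conjecture~\cite{HR}. That conjecture asserts that a list of edge lengths in a cyclic group is realised by a Hamilton path as soon as it satisfies the conditions forced by connectivity.

For Hamilton \emph{cycles} the problem has a long history. Cycles with nearly equal transition counts were studied by Bakos (see~\cite{Adam}), Robinson and Cohn~\cite{RC}, and Bhat and Savage~\cite{BS}. Knuth~\cite[Section~7.2.1.1]{Knuth} asked whether even numbers with sum $2^n$, any $k\ge1$ of which add up to at least $2^k$, always form the spectrum of a Hamilton cycle. Potapov~\cite{Pot} reduced this to one large dimension, Malykh and Perezhogin~\cite{MP} enumerated the spectra in dimensions $7$ and $8$, and Perezhogin~\cite{Per} gave an affirmative answer for all $n$. The spectra of matchings are discussed by Erde~\cite{Erde}, and those of spanning trees were characterised by Al Fran, Simpson and Tuffley~\cite{AST}.

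The ends of a path differ exactly in those coordinates in which its spectrum is odd. Perezhogin's theorem therefore answers Question~\ref{q:main} for vectors with exactly one odd entry. These account for $n$ of the $2^{n-1}$ possible parity patterns. To our knowledge, no characterisation was known for the other patterns.

We write $a(S)=\sum_{i\in S}a_i$ and $[n]=\{1,\ldots,n\}$.

\begin{definition}
A vector $a\in\Z^n$ is \emph{admissible} if $a(S)\ge 2^{|S|}-1$ for all $S\subseteq[n]$, with equality for $S=[n]$. It is \emph{realisable} if it is the spectrum of a Hamilton path of $Q_n$.
\end{definition}

The projection of a spanning tree to the coordinates in $S$ is a connected multigraph on $2^{|S|}$ vertices. Hence the spectrum of every spanning tree, and in particular of every Hamilton path, is admissible. Our main result is the converse.

\begin{theorem}\label{thm:main}
For every $n\ge1$, every admissible vector $a\in\Z^n$ is realisable.
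\end{theorem}

The proof is by induction on $n$ and does not use the results on cycles. Most vectors can be realised by passing through a few subcubes one after another. The vectors for which this fails turn out to have two almost equal entries.

\begin{definition}\label{def:crowded}
A non-decreasing admissible vector $a\in\Z^n$ is \emph{crowded} if $n\ge4$, $a_1\ge3$, $a(S)\ge2^{|S|}$ for all $\emptyset\ne S\subsetneq[n]$, and there are indices $q$ and $p=q+1$ with $3\le q\le\max\{3,n-2\}$ such that
\begin{itemize}
\item[(i)] $a_p-a_q\le2$;
\item[(ii)] if $a_p-a_q$ is even, then $a_q\ge6$ or $a_2=a_q=4$;
\item[(iii)] $a(S)\ge4(2^{|S|}-1)$ for all $S\subseteq[n]\setminus\{1,p,q\}$ with $|S|\ge2$.
\end{itemize}
\end{definition}

The case $n=1$ is trivial and coordinates may be permuted, so Theorem~\ref{thm:main} follows from the next two statements.

\begin{theorem}\label{thm:one}
Let $n\ge2$ and suppose that Theorem~\ref{thm:main} holds in all dimensions below $n$. Then every non-decreasing admissible $a\in\Z^n$ is realisable or crowded.
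\end{theorem}

Theorem~\ref{thm:one} is proved in Section~\ref{sec:one} by means of a partition of $Q_n$ into five subcubes.

\begin{theorem}\label{thm:two}
Suppose that Theorem~\ref{thm:main} holds in all dimensions below $n$. Then every crowded $a\in\Z^n$ is realisable.
\end{theorem}

Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}. There we cut a Hamilton path of $Q_{n-2}$ into intervals and run through each interval three times. This device comes from the constructions of balanced Gray codes in~\cite{Adam,RC}. We combine it with an independently chosen path in the remaining quarter of the cube.

In Section~\ref{sec:appl} we give some consequences of Theorem~\ref{thm:main}, including the existence of balanced Gray codes with prescribed ends.

\section{Preliminaries}

We put $m(s)=2^s-1$ and $z_+=\max\{z,0\}$. Inequalities and congruences between vectors are meant entrywise. The cube with coordinate set $F$ is denoted by $Q_F$.

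\subsection{Decomposing vectors}
Fix a set $F$ of $d\ge1$ indices. A \emph{bound} is a convex function $\rho\colon\{0,\ldots,d\}\to\Z$ with $\rho(0)=0$. Its \emph{increment vector} has the entries $\rho(s)-\rho(s-1)$, $s\in[d]$. Let
\[
B(\rho)=\{x\in\Z^F:\ x(S)\ge\rho(|S|)\text{ for all }S\subseteq F,\ x(F)=\rho(d)\}.
\]
Thus $B(m)$ is the set of admissible vectors. A set $S$ is \emph{tight} for $x\in B(\rho)$ if $x(S)=\rho(|S|)$.

To \emph{move $r$ units from $i$ to $j$} is to replace $x$ by $x-re_i+re_j$. The move is \emph{allowed} if the result is still in $B(\rho)$. Comparing a set $S$ that contains $i$ but not $j$ with $(S\setminus\{i\})\cup\{j\}$, we see that
\begin{equation}\label{eq:move}
\text{moving $r$ units from $i$ to $j$ is allowed whenever } 0\le r\le x_i-x_j.
\end{equation}

We use Muirhead's classical lemma on majorization of integer vectors (see~\cite[Section~5.D]{MOA}) in the following form.

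\begin{lemma}\label{lem:muirhead}
Let $\rho$ be a bound. Let $X\subseteq\Z^F$ be invariant under permutations of coordinates and contain the increment vector of $\rho$. Suppose that $x-e_i+e_j\in X$ whenever $x\in X$ and $x_i\ge x_j+2$. Then $B(\rho)\subseteq X$.
\end{lemma}

The next lemma is a special case of a standard fact about polymatroids.

\begin{lemma}\label{lem:sum}
For any bounds $\rho,\rho'$ we have $B(\rho+\rho')=B(\rho)+B(\rho')$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ is clear. For the other one, apply Lemma~\ref{lem:muirhead} to $X=B(\rho)+B(\rho')$. If $x_i\ge x_j+2$, then in one of the two summands the $i$-th entry exceeds the $j$-th, and \eqref{eq:move} lets us move a unit there.
\end{proof}

For $d\ge4$, let $m^-$ be the bound that agrees with $m$ on $\{0,\ldots,d-1\}$ and has $m^-(d)=m(d)-1$.

\begin{lemma}\label{lem:tight}
Let $\pi=m$, or let $d\ge4$ and $\pi=m^-$. Let $f\in B(\pi)$ and $i\ne j$.
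\begin{itemize}
\item[(a)] If a tight set contains $i$ but not $j$, then $f_j\ge f_i+2$ or $(f_i,f_j)=(1,2)$.
\item[(b)] If $f_i\ge f_j$, then moving one unit from $i$ to $j$ is allowed.
\item[(c)] If $f_j>f_i$ and $(f_i,f_j)\ne(1,2)$, then moving two units from $j$ to $i$ is allowed.
\end{itemize}
\end{lemma}

\begin{proof}
If the tight set in (a) has size $s$, then $f_i\le\pi(s)-\pi(s-1)$ and $f_j\ge\pi(s+1)-\pi(s)$. For $s\ge2$ these increments differ by at least $2$. For $s=1$ we have $f_i=1$ and $f_j\ge2$. This proves (a).

Moving one unit from $i$ to $j$ is allowed unless a tight set contains $i$ but not $j$, so (b) follows from (a). In (c) we may assume $f_j=f_i+1$, by \eqref{eq:move}. Moving the first unit then swaps the two entries, and moving the second is allowed by (a).
\end{proof}

We need two refinements of Lemma~\ref{lem:sum}. The first controls the parity of a summand.

\begin{lemma}\label{lem:parity}
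Let $\rho$ be a bound such that $\rho(s)$ is odd for all $s\in[d]$. Let $a\in\Z^F$ satisfy $a(S)\ge\rho(|S|)+m(|S|)-1$ for all non-empty $S\subseteq F$, with equality for $S=F$. Then for some $i\in F$ we can write
\[
a=x+f-e_i,\qquad x\in B(\rho),\quad x\equiv e_i \pmod 2,\quad f\in B(m).
\]
\end{lemma}

\begin{proof}
Let $\rho'(0)=0$ and $\rho'(s)=\rho(s)-1$ for $s\ge1$. This is a bound with even values, and $a\in B(\rho'+m)$. Let $X$ be the set of all sums $z+f$, where $z\in B(\rho')$ has even entries and $f\in B(m)$. It contains the increment vector of $\rho'+m$.

Suppose that $z_i+f_i\ge z_j+f_j+2$. If $f_i\ge f_j$, we move a unit from $i$ to $j$ in $f$, using Lemma~\ref{lem:tight}(b). Otherwise $z_i\ge z_j+2$, and we move two units from $i$ to $j$ in $z$ and one unit from $j$ to $i$ in $f$. By Lemma~\ref{lem:muirhead} we have $a\in X$, say $a=z+f$.

Now let $z_i$ be a smallest entry of $z$ and put $x=z+e_i$. If $x\notin B(\rho)$, then $z(S)=\rho(s)-1$ for some set $S\not\ni i$ of size $s\ge1$. Considering $S\cup\{i\}$ gives $z_i\ge\rho(s+1)-\rho(s)\ge\rho(s)/s$. Hence $z(S)\ge sz_i\ge\rho(s)$, a contradiction.
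\end{proof}

The second refinement is designed for a path that is used three times.

\begin{lemma}\label{lem:triple}
Let $\pi$ be as in Lemma~\ref{lem:tight}, let $\varphi$ be a bound with $\varphi(1)\ge0$, and let $t$ be an integer with $1\le t\le\varphi(d)$. Put $\psi=\max\{\varphi,3\varphi-2t\}$. Then every $a\in B(\psi+\pi)$ can be written as
\[
a=3f-2c+f',\qquad f\in B(\varphi),\quad f'\in B(\pi),\quad c\in\Z^F,\quad 0\le c\le f,\quad c(F)=t.
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:muirhead} to the set of vectors of this form. Since $\psi=3\varphi-2\min\{\varphi,t\}$, the increment vector of $\psi+\pi$ belongs to it: take for $f,c,f'$ the increments of $\varphi$, $\min\{\varphi,t\}$ and $\pi$.

Let $a=3f-2c+f'$ be of this form, with $a_i\ge a_j+2$. We have to represent $a-e_i+e_j$. If $f'_i\ge f'_j$, we move a unit from $i$ to $j$ in $f'$. So assume that $f'_j>f'_i$, which implies
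\begin{equation}\label{eq:y}
3f_i-2c_i>3f_j-2c_j.
\end{equation}

If $c_i<f_i$ and $c_j>0$, we move one unit from $j$ to $i$ both in $c$ and in $f'$. Otherwise $c_i=f_i$ or $c_j=0$, and in either case \eqref{eq:y} gives $f_i>f_j$. If now $c_i>0$, we move one unit from $i$ to $j$ both in $f$ and in $c$.

There remains the case $f_i>f_j$ and $c_i=c_j=0$. Unless $(f'_i,f'_j)=(1,2)$, we move one unit from $i$ to $j$ in $f$ and two units from $j$ to $i$ in $f'$, using Lemma~\ref{lem:tight}(c).

Finally, let $(f'_i,f'_j)=(1,2)$. Since $t\ge1$, there is $l\notin\{i,j\}$ with $c_l>0$, and $f'_l\ge\pi(3)-3=4$. Move one unit from $l$ to $i$ in $c$ and two units from $l$ to $i$ in $f'$. This gives another representation of $a$, in which $f'_i>f'_j$, and the first case applies.
\end{proof}

\subsection{Joining paths}
Let $[n]$ be the disjoint union of non-empty sets $K$ and $F$, so that $V(Q_n)=V(Q_K)\times V(Q_F)$. We write $a_F$ for the restriction of $a$ to $F$. For $X\subseteq V(Q_K)$, the \emph{block over $X$} is the subgraph induced by $X\times V(Q_F)$. Translations in the coordinates $F$ preserve blocks and spectra. This gives two operations.

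\smallskip
\noindent{\bf Concatenation.} Suppose that two paths lie in disjoint blocks, and that an end of the first and an end of the second project to adjacent vertices of $Q_K$. After translating the second path we can join these ends by an edge.

\smallskip
\noindent{\bf Insertion.} Let $v\in V(Q_K)$. Let $P$ be a Hamilton path of the block over $V(Q_K)\setminus\{v\}$, both ends of which project to neighbours of $v$. Suppose that its spectrum on $F$ is $x\equiv e_i\pmod 2$, so that the $F$-parts of its ends differ by $e_i$. Let $P'$ be a Hamilton path of the block over $\{v\}$, with spectrum $f$. It contains an edge of direction $i$. Translate $P'$ so that the ends of this edge are adjacent to the ends of $P$, and replace the edge by a detour through $P$. The result is a Hamilton path of $Q_n$ whose spectrum on $F$ is $x+f-e_i$.

\section{Proof of Theorem~\ref{thm:one}}\label{sec:one}

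Throughout this section, Theorem~\ref{thm:main} is assumed in dimensions below $n$, and $a\in\Z^n$ is non-decreasing, admissible and not realisable.

\subsection{Proof plan}
In Step~1 we exclude tight sets and the case $a_1=2$. In Step~2 we partition $Q_3$ into two vertices and the well-known matching with one edge of each direction (see, for example, \cite{Erde}). The three smallest entries of $a$ are then dealt with in three different subcubes. This realises $a$ unless one of a short list of inequalities fails. In Step~3 we show that such a failure makes $a$ crowded.

\subsection{Formal proof}
{\bf Step 1.} We begin with two reductions.

\begin{claim}\label{cl:basic}
We have $a(K)\ge2^{|K|}$ for all $\emptyset\ne K\subsetneq[n]$. Moreover, $a_1\ge3$ and $n\ge4$.
\end{claim}

\begin{proof}
Suppose that $a(K)=m(k)$, where $k=|K|$, and let $F=[n]\setminus K$. Then $a_K$ is admissible. Since $m(k+s)-m(k)=2^km(s)$, we have $a_F\in B(2^km)$, so by Lemma~\ref{lem:sum} the vector $a_F$ is a sum of $2^k$ admissible vectors. Realise them in the blocks over the vertices of $Q_K$, and concatenate along a Hamilton path of $Q_K$ with spectrum $a_K$. This realises $a$, a contradiction.

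In particular $a_1\ge2$. If $a_1=2$, take $K=\{1\}$ and $F=[n]\setminus K$. Then $a(S)\ge2m(|S|)-1$ for $S\subseteq F$, with equality for $S=F$. Lemma~\ref{lem:parity} with $\rho=m$, followed by an insertion, realises $a$. Hence $a_1\ge3$, and $3n\le2^n-1$ gives $n\ge4$.
\end{proof}

{\bf Step 2.} Define
\[
(\tau_1,\tau_2,\tau_3)=
\begin{cases}
(1,1,2)&\text{if $a_3$ is odd},\\
(0,2,2)&\text{if $a_3$ is even and $a_1$ is odd},\\
(2,0,2)&\text{if $a_1,a_3$ are even and $a_2$ is odd},\\
(0,0,2)&\text{if $a_1,a_2,a_3$ are even}.
\end{cases}
\]

\begin{claim}\label{cl:five}
For some $j\in\{4,\ldots,n\}$ the following inequality fails, where $u=2^{j-3}$:
\begin{equation}\label{eq:slack}
a([j])\ge 8u-1+\sum_{i=1}^3(a_i-\tau_i-u)_+.
\end{equation}
\end{claim}

\begin{proof}
Suppose that \eqref{eq:slack} holds for all these $j$. Let $K=[3]$, $F=[n]\setminus K$ and $d=n-3$. Partition $V(Q_K)$ into $\{000\}$, $\{111\}$ and
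\[
E_1=\{001,101\},\qquad E_2=\{100,110\},\qquad E_3=\{010,011\}.
\]
The edge $E_i$ has direction $i$, so the block over it is a copy of $Q_{\{i\}\cup F}$. For an integer $g\ge1$ define the bound
\begin{equation}\label{eq:lambda}
\lambda_g=\max\{m,\ 2m+1-g\}.
\end{equation}
If $g\le2^d$ and $x\in B(\lambda_g)$, then $(g,x)$ is admissible on $\{i\}\cup F$, and hence is realised in that block. If $g$ is odd, the ends of the path project to different vertices of $E_i$. For any $g$, we may prescribe the projection of one end.

We pass through the five parts along one of the following routes. Arrows denote edges between parts, and $b$ is the spectrum of these edges.
\[
\begin{array}{lll}
\text{(I)}& E_3\to000\to(100,110)\to111\to E_1, & b=(1,2,1);\\[2pt]
\text{(II)}& E_1\to000\to(100,110)\to111\to E_3, & b=(2,0,2);\\[2pt]
\text{(III)}& 000\to(100,110)\to111\to(101,001)\to(011,010)\to000, & b=(1,3,1).
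\end{array}
\]
A part written as an ordered pair is entered and left at different vertices, so it needs an odd value of $g$. The parts at the ends of (I) and (II) allow any $g$. By permuting the coordinates of $Q_K$, we may give the special role of direction $2$ to any of the three directions.

\smallskip
{\bf Case 1.} One of $a_1,a_2,a_3$ is odd. Give the special role to the direction named as odd in the definition of $\tau$, using route (I) if it is direction $3$ and route (II) otherwise. Then $b=\tau$. The numbers $g_i=a_i-\tau_i$ are positive, the special one is odd, and their sum is $a([3])-4$. For $s\in[d]$ and $u=2^s$ we have $\lambda_g(s)=2m(s)+1-g+(g-u)_+$, and therefore
\begin{equation}\label{eq:total}
2m(s)+\sum_{i=1}^3\lambda_{g_i}(s)=8u-1-a([3])+\sum_{i=1}^3(a_i-\tau_i-u)_+.
\end{equation}
For $s=d$ the last sum vanishes, by \eqref{eq:slack} with $j=n$. In particular $g_i\le2^d$. As $a$ is non-decreasing, \eqref{eq:slack} now shows that $a_F\in B(2m+\lambda_{g_1}+\lambda_{g_2}+\lambda_{g_3})$. Split $a_F$ into five summands by Lemma~\ref{lem:sum}, realise them in the five blocks, and concatenate. This realises $a$.

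\smallskip
{\bf Case 2.} All of $a_1,a_2,a_3$ are even. Use route (III) with special direction $3$. The numbers $g_i=a_i-b_i=a_i-\tau_i-1$ are positive and odd, and their sum is $a([3])-5$. For odd $g$ let
\[
\lambda^*_g(0)=0,\qquad \lambda^*_g(s)=\max\{2^s,\ 2m(s)+1-g\}\quad\text{for }s\ge1.
\]
This function has even values. It is a bound, because $\lambda^*_g(1)=2$ and $\lambda^*_g(2)\ge4$. Put $\rho=m+\sum_i\lambda^*_{g_i}$. For $s\in[d]$, the value $\rho(s)$ is odd and $\rho(s)+m(s)-1$ equals the right-hand side of \eqref{eq:total}.

As in Case~1, the last sum in \eqref{eq:total} vanishes for $s=d$. Hence $g_i<2^d$ and $B(\lambda^*_{g_i})\subseteq B(\lambda_{g_i})$. By \eqref{eq:slack} and Lemma~\ref{lem:parity}, we have $a_F=x+f-e_l$ with $x\in B(\rho)$, $x\equiv e_l\pmod2$ and $f$ admissible. Split $x$ among the four blocks other than the one over $000$, and concatenate the corresponding paths along the route. Insert the result into a path with spectrum $f$ over $000$. Again $a$ is realised, a contradiction.
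\end{proof}

{\bf Step 3.} Fix $j$ and $u=2^{j-3}$ as in Claim~\ref{cl:five}. Since $a([j])\ge8u-1$, we have $a_i>u+\tau_i$ for some $i\le3$. Thus
\begin{equation}\label{eq:either}
a_3\ge u+3\quad\text{or}\quad a_2\ge u+1.
\end{equation}
Moreover, $a_3\ge u+2$. Indeed, if $a_3$ is odd then all $\tau_i$ are positive, and otherwise $a_3$ is an even number greater than $u$. So the failure of \eqref{eq:slack} can be written as
\begin{equation}\label{eq:fail}
\min\{a_1,u+\tau_1\}+\min\{a_2,u+\tau_2\}+a_4+\dots+a_j\le7u-4.
\end{equation}
In particular $(j-3)(u+2)<7u$, so $j\le9$.

\begin{claim}\label{cl:pair}
There are $q$ and $p=q+1$ with $3\le q\le\max\{3,j-2\}$ that satisfy conditions (i) and (ii) of Definition~\ref{def:crowded}.
\end{claim}

\begin{proof}
Let first $j=4$, and take $q=3$. Here $u=2$, and \eqref{eq:fail} gives $4\le a_3\le a_4\le6$, which proves (i). If $a_3=5$, then both minima in \eqref{eq:fail} equal $3$, and we get $a_4\le4$, which is impossible. So $a_3\in\{4,6\}$. If $a_2=3$, then the minima are $2$ and $3$, so $a_4\le5$, and $a([4])\ge15$ forces $(a_3,a_4)=(4,5)$. Thus $a_2\ge4$ whenever $a_4-a_3$ is even, and (ii) follows.

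Let now $j\ge5$. Then $a_3\ge6$, so (ii) holds for every $q\ge3$. Put $D=\sum_{l=4}^j(a_l-a_3)$. By \eqref{eq:either} and \eqref{eq:fail},
\[
D\le\begin{cases}7u-10-(j-3)(u+3)&\text{if }a_3\ge u+3,\\ 6u-7-(j-3)(u+2)&\text{if }a_3=u+2.\end{cases}
\]
For $j=5,6,7,8,9$ the larger of these two numbers is $5,13,26,39,36$, respectively. If $a_{q+1}-a_q\ge3$ for all $3\le q\le j-2$, then
\[
D\ge3\bigl(1+2+\dots+(j-4)\bigr)+3(j-4).
\]
The right-hand side equals $6,15,27,42,60$, respectively, a contradiction.
\end{proof}

\begin{claim}\label{cl:four}
These indices $p,q$ also satisfy condition (iii).
\end{claim}

\begin{proof}
Let $S\subseteq[n]\setminus\{1,p,q\}$ have size $s\ge2$, and put $A=a_1+a_p+a_q$. Admissibility gives $a(S)\ge8m(s)+7-A$, so we are done if
\begin{equation}\label{eq:A}
A\le2^{s+2}+3.
\end{equation}
By \eqref{eq:fail}, we have $A\le3a_4\le18$ if $j=4$, $A\le3a_4\le27$ if $j=5$, and $A\le a_{j-2}+a_{j-1}+a_j\le7u$ if $j\ge6$. In all cases $A\le8u+3$, so \eqref{eq:A} holds when $s\ge j-2$.

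Suppose that $s\le j-4$, so that $u\ge8$. Then $a(S)\ge3+(s-1)(u+2)$. For $s=2$ this is at least $13>4m(2)$, and for $s\ge3$ it exceeds $2u\ge2^{s+2}$.

Finally, suppose that $s=j-3$ and that \eqref{eq:A} fails, so that $A\ge4u+4$. We may assume that $S=[j]\setminus\{1,p,q\}$, since this choice minimises $a(S)$. As $j\ge5$, the set $S$ consists of $2$, $j$ and $j-5$ further indices, all at least $3$. We have $a_2+a_j\ge(A+a_1)/2>2u+3$. Hence $a(S)\ge(j-3)(u+2)$, which is at least $4u-4=4m(s)$ for every $j\ge5$.
\end{proof}

By Claims~\ref{cl:basic}, \ref{cl:pair} and~\ref{cl:four}, the vector $a$ is crowded. Theorem~\ref{thm:one} is proved.

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

Assume Theorem~\ref{thm:main} in dimensions below $n$. Let $a\in\Z^n$ be crowded, with indices $p,q$, and let $J=[n]\setminus\{p,q\}$. We first note that
\begin{equation}\label{eq:two}
a(S)\ge2m(|S|)\qquad\text{for all }S\subseteq J.
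\end{equation}
For $|S|\le2$ this follows from $a_1\ge3$. For $|S|=s\ge3$, remove one index from $S$, choosing $1$ if it is present. Then (iii) gives $a(S)\ge4m(s-1)+3>2m(s)$.

\subsection{Proof plan}
The cube $Q_n$ consists of four copies of $Q_J$, which we call \emph{rows}. We cover three rows by a path with equally many edges in directions $p$ and $q$, and cover the fourth row separately. Lemma~\ref{lem:triple} distributes the other entries of $a$ between these two parts. How the parts are joined depends on the parities of $a_p$ and $a_q$. Since the coordinates $p$ and $q$ can be swapped, it is enough to obtain these two entries in either order.

\subsection{Formal proof}
Label the rows $R_0,R_1,R_2,R_3$ cyclically. Let the edges between $R_0,R_1$ and between $R_2,R_3$ have direction $p$, and let those between $R_1,R_2$ and between $R_3,R_0$ have direction $q$.

Let $P$ be a Hamilton path of $Q_J$ with spectrum $f$. Choose $t$ of its edges, called \emph{cuts}, and let $c$ be their spectrum. Every integer vector with $0\le c\le f$ and $c(J)=t$ arises in this way. Removing the cuts leaves $t+1$ intervals, some of which may be single vertices.

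Run through the first interval forwards in $R_1$, backwards in $R_2$ and forwards in $R_3$, and cross the first cut in $R_3$. Treat the second interval in the same way, with the rows in the order $R_3,R_2,R_1$, and continue alternately. We call the result a \emph{snake} over $P$. It is a Hamilton path of $R_1\cup R_2\cup R_3$ with the following properties.
\begin{itemize}
\item It has $t+1$ edges in each of the directions $p$ and $q$, and its spectrum on $J$ is $3f-2c$.
\item It starts at the copy of the first vertex of $P$ in $R_1$.
\item It ends at the copy of the last vertex of $P$ in $R_3$ if $t$ is even, and in $R_1$ if $t$ is odd.
\end{itemize}

\begin{claim}\label{cl:mixed}
If $a_p=a_q+1$, then $a$ is realisable.
\end{claim}

\begin{proof}
Let $t=a_q-1\ge1$. Admissibility gives $a(S)\ge4m(|S|)-2t$ for $S\subseteq J$, with equality for $S=J$. Together with \eqref{eq:two}, this shows that $t\le m(|J|)$ and $a_J\in B(\max\{2m,4m-2t\})$. Lemma~\ref{lem:triple} with $\varphi=\pi=m$ yields $a_J=3f-2c+f'$. Concatenate the snake given by $f$ and $c$ with a Hamilton path of $R_0$ that has spectrum $f'$. The resulting path has $t+1$ and $t+2$ edges in the directions $p$ and $q$, in some order.
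\end{proof}

\begin{claim}\label{cl:odd}
If $a_p$ and $a_q$ are odd, then $a$ is realisable.
\end{claim}

\begin{proof}
Let $t=(a_p+a_q)/2-2$. By (ii) we have $a_q\ge7$, so $t\ge5$.

Consider a snake with $t$ cuts over a path $P$ whose first edge is not a cut, and let $i$ be the direction of that edge. Delete the copy of that edge in $R_2$, and join the copies of the first vertex of $P$ in $R_1$ and $R_2$. This is a P\'osa rotation, so we again have a Hamilton path of $R_1\cup R_2\cup R_3$, with the same last vertex. At this last vertex, concatenate it with a Hamilton path of $R_0$ that has spectrum $f'$.

The counts in the directions $p,q$ are now $(t+2,t+2)$ if $t$ is odd and $(t+1,t+3)$ if $t$ is even. Since $t$ is odd exactly when $a_p=a_q$, these are the required values. It therefore suffices to find $P$, $c$ and an admissible $f'$ with
\begin{equation}\label{eq:odd}
a_J=3f-2c-e_i+f',\qquad 0\le c\le f-e_i,\qquad c(J)=t,
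\end{equation}
where $f$ is the spectrum of $P$ and $i$ is the direction of its first edge.

\smallskip
{\bf Case 1.} $n\ge6$. Let $d=|J|\ge4$. We have $a(J)=4m(d)-2t-1$, so $t<m(d)$ by \eqref{eq:two}. For $S\subsetneq J$, Definition~\ref{def:crowded} gives $a(S\cup\{p,q\})\ge2^{|S|+2}$, that is, $a(S)\ge4m(|S|)-2t$. In view of \eqref{eq:two}, Lemma~\ref{lem:triple} applies with $\varphi=m$ and $\pi=m^-$. It yields
\[
a_J=3f-2c+h,\qquad f\in B(m),\quad h\in B(m^-),\quad 0\le c\le f,\quad c(J)=t.
\]
Choose such a representation with $\sum_l h_l^2$ as small as possible. Let $P$ be any path realising $f$, and let $i$ be the direction of its first edge. If $c_i<f_i$, then \eqref{eq:odd} holds with $f'=h+e_i$. So assume that $c_i=f_i$.

No set $S$ with $i\in S\subsetneq J$ is tight for $f$. Otherwise the projection of $P$ to $Q_S$ would visit all $2^{|S|}$ vertices in $2^{|S|}-1$ steps, and so it could never return to a vertex that it has left. But it leaves its initial vertex at once, although at least two vertices of $Q_J$ project there.

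No such $S$ is tight for $h$ either. Suppose otherwise, and let $h_l$ be a largest entry of $h$, so that $h_l\ge(2^d-2)/d>3$. By Lemma~\ref{lem:tight}(a) we have $l\notin S$ and $h_l\ge h_i+2$. Move one unit from $i$ to $l$ both in $f$ and in $c$, which is allowed by the previous paragraph, and move one unit from $l$ to $i$ in $h$. This gives a representation of $a_J$ with a smaller sum of squares, a contradiction.

Since $t<m(d)$, there is $l\ne i$ with $c_l<f_l$. By what we have just shown, $f'=h-e_i+2e_l$ is admissible. Now \eqref{eq:odd} holds with $c-e_i+e_l$ in place of $c$.

\smallskip
{\bf Case 2.} $n\le5$. Since $a_1\ge3$ and $a_q\ge7$, we have $n=5$ and $q=3$. As the entries add up to $31$, either $a_3=a_4=7$ and $t=5$, or $a=(3,3,7,9,9)$ and $t=6$. Here $J=\{1,2,5\}$. Let $P$ be the path with directions $5,2,5,1,5,2,5$, so that $f=(1,2,4)$ and $i=5$. The table lists all possible vectors $a_J$, with a suitable $c$ for each.
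\[
\begin{array}{c|c|l}
c&3f-2c-e_5&\quad a_J\\ \hline
(1,2,2)&(1,2,7)&(3,3,11),\ (3,4,10)\\
(1,1,3)&(1,4,5)&(3,5,9),\ (3,6,8),\ (3,7,7)\\
(0,2,3)&(3,2,5)&(4,4,9),\ (4,5,8),\ (4,6,7),\ (5,5,7)\\
(1,2,3)&(1,2,5)&(3,3,9)
\end{array}
\]
In every case, subtracting the middle column from $a_J$ leaves a permutation of $(1,2,4)$, $(1,3,3)$ or $(2,2,3)$. These vectors are admissible, so \eqref{eq:odd} holds.
\end{proof}

\begin{claim}\label{cl:even}
If $a_p$ and $a_q$ are even, then $a$ is realisable.
\end{claim}

\begin{proof}
Let $T=(a_p+a_q)/2-2\ge2$. We will take a snake with $T$ cuts and join both of its ends to $R_0$. The counts in the directions $p,q$ will be $(T+2,T+2)$ if $T$ is even and $(T+3,T+1)$ if $T$ is odd, as required. We split $R_0$ into two halves according to coordinate $1$. Thus we work with $K=\{1,p,q\}$, $F=[n]\setminus K$ and $d=n-3$.

\smallskip
{\bf Direction 1.} Write $a_1=a'+\delta$ with $a'$ odd and $\delta\in\{0,1\}$. Then $3\le a'\le a_q-1\le T+1$. The path $P$ will have $g$ edges of direction $1$, of which $r$ will be cuts, where
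\[
3g-2r=a',\qquad 0\le r\le g.
\]
If $a_2\ge4$, take $r\in\{0,1,2\}$ congruent to $a'$ modulo $3$. If $a_2=3$, take $g=r=3$. In both cases $g$ is odd and $g\le a'$. The number $t=T-r$ of remaining cuts satisfies
\begin{equation}\label{eq:t}
t\ge1\qquad\text{and}\qquad g\le2t+2.
\end{equation}
Indeed, if $a_2=3$, then $T\ge4$ by (ii). If $a_2\ge4$ and $T\ge3$, then $t\ge1$ and $g\le T+1\le t+3$. If $a_2\ge4$ and $T=2$, then $a'=3$, $g=1$ and $t=2$.

\smallskip
{\bf The directions in $F$.} Let $\varphi=\lambda_g$ be as in \eqref{eq:lambda}, and let
\[
\kappa=3(g-1)+2t=a'+a_p+a_q-7,
\]
which is even. Put
\begin{align*}
\psi&=\max\{\varphi,3\varphi-2t\}=\max\{m,\ 2m+1-g,\ 3m-2t,\ 6m-\kappa\},\\
\psi^*&=\max\{2m,\ 6m-\kappa\}.
\end{align*}
We have $3m-2t\le2m$ where $m\le2t$, and $3m-2t\le6m-\kappa$ where $m\ge g-1$. By \eqref{eq:t} one of these always applies, so $\psi\le\psi^*$. Admissibility of $a$ gives
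\begin{equation}\label{eq:eight}
a(S)\ge8m(|S|)-\kappa-\delta\qquad\text{for }S\subseteq F,\text{ with equality for }S=F.
\end{equation}
By (iii), we also have $a(S)\ge4m(|S|)$ for $S\subseteq F$, except possibly when $|S|=1$ and $a_2=3$. In that exceptional case $\delta=0$, $g=3$ and $\psi(1)=1$.

In both cases below we will check that
\begin{equation}\label{eq:top}
\psi(d)=6m(d)-\kappa.
\end{equation}
Comparison with the term $3m(d)-2t$ then shows that $g\le2^d$. Hence $\psi(d)=3\varphi(d)-2t$, and so $t\le\varphi(d)$. Lemma~\ref{lem:triple} then writes every vector of $B(\psi+m)$ as $3f-2c+f'$, where $f'$ is admissible on $F$ and $(g,f)$ is admissible on $J=\{1\}\cup F$. We take a snake over a path with spectrum $(g,f)$, with cuts of spectrum $(r,c)$. It has $a'$ edges of direction $1$. Since $a'$ is odd, its two ends are adjacent to different halves of $R_0$.

\smallskip
{\bf Case 1.} $\delta=0$. The inequalities above give $a(S)\ge\psi(|S|)+2m(|S|)$ for all $S\subseteq F$, including the exceptional case. Taking $S=F$ and using \eqref{eq:eight}, we get \eqref{eq:top} and $a_F\in B(\psi+2m)$. By Lemmas~\ref{lem:sum} and~\ref{lem:triple}, we have $a_F=3f-2c+f'+f''$ with $f',f''$ admissible. Realise $f'$ and $f''$ in the two halves of $R_0$, and concatenate them with the two ends of the snake. This realises $a$.

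\smallskip
{\bf Case 2.} $\delta=1$. Now $a(F)=8m(d)-\kappa-1\ge4m(d)$, so $\psi^*(d)=6m(d)-\kappa$ and \eqref{eq:top} holds. The bound $\rho=\psi^*+m$ is odd on $[d]$, and $B(\rho)\subseteq B(\psi+m)$. Since $\rho+m=\max\{4m,8m-\kappa\}$, Lemma~\ref{lem:parity} applies to $a_F$. It gives $a_F=x+f''-e_i$ with $x\in B(\rho)$, $x\equiv e_i\pmod2$ and $f''$ admissible.

Write $x=3f-2c+f'$. Concatenate the snake, at its last vertex, with a path of spectrum $f'$ in the adjacent half of $R_0$. The other half of $R_0$ is the block over a vertex $v$ of $Q_K$. The two ends of our path project to the neighbours of $v$ in the directions $p$ and $1$. Insert it into a path of spectrum $f''$ over $v$. The result has $a'+1=a_1$ edges of direction $1$, and it realises $a$.
\end{proof}

By (i), Claims~\ref{cl:mixed}, \ref{cl:odd} and~\ref{cl:even} cover all cases. This proves Theorem~\ref{thm:two}, and with it Theorem~\ref{thm:main}.

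\section{Gray codes with prescribed ends}\label{sec:appl}

The spectrum of a spanning tree is admissible, so Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}\label{cor:trees}
For every spanning tree of $Q_n$ there is a Hamilton path of $Q_n$ with the same spectrum.
\end{corollary}

A path can be translated to start at any vertex, and its spectrum determines where it ends. This gives the next statement.

\begin{corollary}\label{cor:ends}
Let $v,w\in V(Q_n)$ and $a\in\Z^n$. There is a Hamilton path from $v$ to $w$ with spectrum $a$ if and only if $a$ is admissible and $a\equiv v+w\pmod2$.
\end{corollary}

Perezhogin's theorem~\cite{Per} is the case of adjacent ends. Indeed, let $n\ge2$, and let $a$ have even entries with $a([n])=2^n$ and $a(S)\ge2^{|S|}$ for all $S\ne\emptyset$. Then $a-e_1$ is the spectrum of a Hamilton path from $0$ to $e_1$, which closes to a Hamilton cycle with spectrum $a$.

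Havel~\cite{Havel} showed that any two vertices of $Q_n$ at odd distance are the ends of a Hamilton path. We can now require this path to be balanced.

\begin{corollary}
Any two vertices of $Q_n$ at odd distance are the ends of a Hamilton path whose spectrum satisfies $|a_i-a_j|\le2$ for all $i,j$.
\end{corollary}

\begin{proof}
Let $v,w$ be the two vertices. By Havel's theorem there is an admissible vector congruent to $v+w$ modulo $2$. Choose such a vector $a$ with the least sum of squares. If $a_i\ge a_j+3$, then by \eqref{eq:move} we may move two units from $i$ to $j$, which decreases that sum. So no such pair exists, and Corollary~\ref{cor:ends} completes the proof.
\end{proof}

\section{Concluding remarks}

Corollary~\ref{cor:trees} does not extend to all Cayley graphs of $\Z_2^n$. For $n\ge2$, a spanning star of the complete graph on $\Z_2^n$ uses every non-zero difference once. These differences add up to zero, so they cannot be the differences along a Hamilton path. This obstruction disappears when all generators have odd weight, and we do not know whether the corollary holds for every such Cayley graph.

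It would also be interesting to treat larger alphabets. In a Cartesian product of complete graphs of orders $q_1,\ldots,q_n$, the spectrum of a Hamilton path satisfies $a(S)\ge\prod_{i\in S}q_i-1$ for all $S$, with equality for $S=[n]$. We leave open whether these conditions are always sufficient.

\end{document}
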